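\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\trop}{trop}

\begin{document}

\title{Identifiability of Hadamard products of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hadamard decompositions of a general point of $X^{\star r}$, for every irreducible variety $X$ and every $r\geq 3$. Modulo the stabilizer of $X^{\star r}$, the decomposition is unique up to rearranging the prime Hadamard factors of $X$. This fails for $r=2$. More generally, we show that a Hadamard product with trivial stabilizer is identifiable if and only if the product of any two of its factors is. As a consequence, we obtain the tropicalization and the degree of all Hadamard powers with $r\geq 3$.
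\end{abstract}

\keywords{Hadamard products, identifiability, critical points, subtori, tropical geometry}
\subjclass[2020]{14N05, 14N07, 14T20, 62R01}

\maketitle

\section{Introduction}

Multiplying points coordinate by coordinate gives an operation on projective varieties. The Hadamard product $X_1\star\cdots\star X_r$ of $X_1,\ldots,X_r\subset\PP^n$ is the closure of the image of
\[
\mu: X_1\times\cdots\times X_r\dashrightarrow\PP^n,\qquad (x_1,\ldots,x_r)\mapsto x_1\star\cdots\star x_r,
\]
and equal factors give the Hadamard powers $X^{\star r}$. These varieties were introduced in \cite{CMS,CTY} to study restricted Boltzmann machines. They arise whenever a statistical model is built by multiplying distributions from simpler models. Their systematic study began with Bocci, Carlini and Kileel \cite{BCK}; see also the book \cite{BC}.

A basic problem is \emph{identifiability}: does a general point of the product determine its factors, up to order? In statistics, this asks whether parameters can be recovered from the distribution. In geometry, it is the missing step in computing degrees. Indeed, the tropicalization of the product is $1/\delta$ times an explicit Minkowski sum, where $\delta$ is the degree of $\mu$ (\cite{ST}, \cite[\S 5]{BCK}).

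Identifiability is proved in \cite{BCK} for powers of a generic line, and for generic linear spaces when $n$ is large. Finding powers where it fails is proposed in \cite[Remark 6.6]{BCK}. Later results treat distinct factors with generic linear spans or generic parametrizations (\cite{CCFL}, following a question of \cite{FOW}), and products of tensors of small rank (\cite{OV}). Dimensions of products of secant varieties are computed in \cite{MM,AMO}. For sums in abelian varieties, birationality statements are known for curves (\cite{D}) and under hypotheses on Tannaka groups (\cite{JKLM,KM}). The analogous problem for secant varieties has sporadic exceptions (\cite{BCh,CC,COV}), so one might expect to proceed one family at a time. We show instead that Hadamard powers with $r\geq3$ obey a single theorem, valid for all varieties. The plan is as follows.

In Section 2, we fix notation and discuss stabilizers. Dividing by the stabilizer of the product, we can always assume that it is trivial, and then $\mu$ is generically finite.

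In Section 3, we study the critical points of a generic monomial on the factors. We prove a general position theorem for their tangent spaces: pairwise independence implies independence (Proposition \ref{genpos}).

In Section 4, we show that a Hadamard product of arbitrary varieties is identifiable exactly when all products of two of its factors are (Theorem \ref{pairs}). The same theorem gives an exact criterion for two factors $X,Y$, in terms of intersections of $X$ with translates of $Y$.

In Section 5, we prove our main result, Theorem \ref{powers}. Suppose $r\geq 3$ and $X^{\star r}$ has trivial stabilizer. If $X$ is not itself a Hadamard product, then $X^{\star r}$ is identifiable. If $X$ has prime factors with multiplicities $a_1,\ldots,a_s$, then the only ambiguity is to rearrange these, and
\[
\delta=\prod_{i=1}^s\frac{(ra_i)!}{(a_i!)^r}.
\]
No smoothness or genericity is assumed, and $X^{\star r}$ may be a hypersurface. The bound $r\geq3$ is sharp (Example \ref{octad}). For squares we have the criterion of Section 4 and a numerical restriction, but we do not list the exceptions.

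In Section 6, we deduce the tropicalization and degree of Hadamard powers (Corollary \ref{degpower}). We end by extending the degree formulas of \cite{BCK,CCFL} to general projective translates of any varieties, whenever their product does not fill $\PP^n$ (Theorem \ref{degformula}).

\section{Preliminaries}

The ground field is $\CC$. As in \cite{BCK}, $\Delta_i\subset\PP^n$ is the set of points with at most $i+1$ non-zero coordinates. The Hadamard product is the group law of the torus $\TT=\PP^n\setminus\Delta_{n-1}\cong(\CC^*)^n$, and we write $x/y$ for the quotient of two points. By a \emph{variety} we mean an irreducible closed subvariety of $\TT$, identified with its closure in $\PP^n$ when we speak of degrees. A factor inside a coordinate hyperplane is thus excluded. For powers this costs nothing, as we can drop that coordinate.

The \emph{stabilizer} of $X$ is $\Stab(X)=\{t\in\TT: t\star X=X\}$. Clearly $\Stab(X)\subset\Stab(X\star Y)$. For a closed subgroup $H\subset\TT$, let $X/H$ be the closure of the image of $X$ in the torus $\TT/H$, and set
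\[
f_X(H)=\dim X-\dim X/H.
\]
Subtori are connected, and $\fh$ always denotes the Lie algebra of the subtorus $H$.

\begin{Def}
A \emph{decomposition} of $z\in X_1\star\cdots\star X_r$ is a tuple $(x_1,\ldots,x_r)\in\prod X_i$ with product $z$. We denote by $\delta$ the number of decompositions of a general point. The product is \emph{identifiable} if any two decompositions of a general point differ by a permutation $\sigma$ with $X_{\sigma(i)}=X_i$ for all $i$.
\end{Def}

\begin{Def}
A variety of positive dimension is \emph{prime} if it is not the Hadamard product of two varieties of positive dimension.
\end{Def}

\begin{Rmk}\label{quotient}
Let $Z=X_1\star\cdots\star X_r$ and $G=\Stab(Z)$. Then $Z$ is the preimage of $Z/G=(X_1/G)\star\cdots\star(X_r/G)$, and $Z/G$ and all its factors have trivial stabilizer. So the hypotheses on stabilizers in this paper always hold in $\TT/G$.
\end{Rmk}

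We will use generic points. Fix an algebraically closed field $\KK$ of infinite transcendence degree over $\CC$. The letter $k$ denotes an algebraically closed intermediate field of finite transcendence degree. For a tuple $x$ with coordinates in $\KK$, let $k\langle x\rangle$ be the algebraic closure of $k(x)$, and let $\dim_k(x)$ be its transcendence degree over $k$. This is the dimension of the \emph{locus} of $x$ over $k$, the $k$-variety with generic point $x$. We omit $k$ when $k=\CC$. Identifiability can be tested at any one generic point.

For $x\in\TT(\KK)$ and a derivation $D$ of $\KK$, let $D\log x\in\KK^n$ be the vector of logarithmic derivatives of the coordinates of $x$. Put
\[
\ft_k(x)=\{D\log x : D\in\mathrm{Der}_k(\KK)\}\subset\KK^n.
\]
This is the tangent space at $x$ to the locus of $x$ over $k$, translated to the identity. It has dimension $\dim_k(x)$, and a basis with entries in $k(x)$. If $x$ and $y$ are independent, then $\ft(x\star y)=\ft(x)+\ft(y)$, which is the Hadamard version of Terracini's Lemma (\cite[Lemma 2.12]{BCK}). If $x$ is generic in $X$, then
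\[
\dim(\ft(x)\cap\fh)=f_X(H).
\]

Call a subspace of $\KK^n$ \emph{irrational} if it contains the Lie algebra of no non-trivial subtorus. Since $f_X(H)=\dim H$ means $H\subset\Stab(X)$, the space $\ft(x)$ is irrational exactly when $\Stab(X)$ is finite. Orthogonality refers to the dot product on $\KK^n$. For $\eta\in\KK^n$, let $H_\eta$ be the largest subtorus whose Lie algebra is orthogonal to $\eta$.

The next two lemmas are in the spirit of \cite{Ax}.

\begin{Lem}\label{rigid}
If $\eta\perp\ft_k(x)$, then the image of $x$ in $\TT/H_\eta$ is algebraic over $k(\eta)$.
\end{Lem}
\begin{proof}
Let $F$ be the locus of $x$ over $k\langle\eta\rangle$. Then $\eta$ is orthogonal to the translated tangent spaces of $F$ at all smooth points. The quotients of pairs of points of $F$ generate a connected closed subgroup, that is, a subtorus $H$. It is the image of some $F^{2l}$ under $(p_i)\mapsto (p_1/p_2)\star\cdots\star(p_{2l-1}/p_{2l})$. By generic smoothness, $\fh$ is spanned by translated tangent spaces of $F$. Hence $H\subset H_\eta$, and $F$ maps to a single point of $\TT/H_\eta$.
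\end{proof}

\begin{Lem}\label{bound}
Let $S\subset\KK^n$ be irrational, let $y_1,\ldots,y_s\in\TT(\KK)$, and set $k_i=k\langle y_1,\ldots,y_{i-1}\rangle$. If $\ft_{k_i}(y_i)\subset S$ for all $i$, then $\dim_k(y_1,\ldots,y_s)\leq\dim S$. In particular, this holds if $\ft_k(y_i)\subset S$ for all $i$.
\end{Lem}
\begin{proof}
Choose $\eta\in S^\perp$ generic over a field of definition of $S$ containing $k(y)$. A Lie algebra orthogonal to $\eta$ is orthogonal to $S^\perp$, so $H_\eta$ is trivial. By Lemma \ref{rigid} and induction on $i$, each $y_i$ is algebraic over $k(\eta)$. Therefore
\[
n\geq\dim_k(\eta)=\dim_k(y,\eta)\geq\dim_k(y)+n-\dim S.\qedhere
\]
\end{proof}

The dimension statement below is known for abelian varieties (\cite{D}, \cite[Lemma 4.1]{JL}), and a related argument in tori appears in \cite{DRY}.

\begin{Prop}\label{finite}
The product $Z=X_1\star\cdots\star X_r$ has finite stabilizer if and only if
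\begin{equation}\label{ineq}
f_{X_1}(H)+\cdots+f_{X_r}(H)<\dim H\quad\text{for every non-trivial subtorus }H.
\end{equation}
In that case $\dim Z=\sum\dim X_i$. Moreover, every decomposition $(x_1,\ldots,x_r)$ of a generic point $z$ is generic in $\prod X_i$ and algebraic over $\CC(z)$, and $\ft(z)=\bigoplus\ft(x_i)$.
\end{Prop}
\begin{proof}
Let $\Stab(Z)$ be finite, and let $z$ be the product of a generic $x\in\prod X_i$. Lemma \ref{bound} with $S=\ft(z)=\sum\ft(x_i)$ gives $\sum\dim X_i\leq\dim Z$, so equality holds. Any decomposition of a generic point has dimension at least $\dim Z$, and the last sentence follows. It implies $\sum f_{X_i}(H)\leq\dim(\ft(z)\cap\fh)<\dim H$.

Now let $\Stab(Z)$ be infinite, with identity component $H$. Applying the above to $Z/H$, we get
\[
\dim Z-\dim H=\sum\big(\dim X_i-f_{X_i}(H)\big)\geq\dim Z-\sum f_{X_i}(H),
\]
so \eqref{ineq} fails.
\end{proof}

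In particular, a variety of positive dimension with finite stabilizer is a product of primes. Also, if $\pi_i$ are the projectors of $\ft(z)=\bigoplus\ft(x_i)$, then for every $\CC$-derivation $D$,
\begin{equation}\label{projector}
D\log x_i=\pi_i(D\log z).
\end{equation}

For varieties meeting the coordinate subspaces properly, \eqref{ineq} reduces to a parameter count.

\begin{Lem}\label{proper}
Let $X_i\subset\PP^n$ have dimension $m_i$, with $X_i\cap\Delta_{n-m_i-1}=\emptyset$ and $m=\sum m_i<n$. Then $Z=X_1\star\cdots\star X_r$ has dimension $m$ and finite stabilizer, and
\[
\delta\cdot\deg Z=\binom{m}{m_1,\ldots,m_r}\prod\deg X_i.
\]
\end{Lem}
\begin{proof}
Points of $X_i$ have at most $m_i$ zero coordinates. So $\mu$ is a morphism on the product of the projective varieties, and points of $Z$ have at most $m$ zero coordinates. As $\mu^*\mathcal O(1)=\mathcal O(1,\ldots,1)$, the map $\mu$ is finite and the formula holds.

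Given indices $p\neq q$, intersect $Z$ with $m$ coordinate hyperplanes having other indices. The intersection is non-empty and no further coordinate vanishes on it, so it is finite. It is then fixed pointwise by every $t$ in the identity component of $\Stab(Z)$, which forces $t_p=t_q$.
\end{proof}

\section{Critical points}

In this section, we place all decompositions of a generic point inside one finite set. Fix $\omega\in\KK^n$ with coordinates algebraically independent over $\CC$. Note that $\omega^\perp$ is irrational.

\subsection{Critical points and their tangent spaces}

\begin{Def}
A point $x\in\TT(\KK)$ is \emph{critical} if $\omega\perp\ft(x)$. We write $\Crit(X)$ for the set of generic points of $X$ that are critical.
\end{Def}

These are the critical points on $X$ of the monomial with exponent $\omega$. They form the generic fiber of the Gauss map of \cite{FK}. For abelian varieties, the next lemma is in \cite{W}.

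\begin{Lem}\label{critfinite}
If $\Stab(X)$ is finite, then $\Crit(X)$ is finite and non-empty.
\end{Lem}
\begin{proof}
Consider the pairs $(x,\eta)$, where $x\in X$ is smooth and $\eta$ is orthogonal to the translated tangent space at $x$. They form an irreducible variety of dimension $n$. At a generic pair $H_\eta$ is trivial, so $x$ is algebraic over $\CC(\eta)$ by Lemma \ref{rigid}. Thus the projection to $\eta\in\CC^n$ is generically finite and dominant. Its fiber over $\omega$ consists of generic pairs, and is $\Crit(X)$.
\end{proof}

Let $\Omega=\Omega_{\KK/\CC}$, and let $\Omega(y)\subset\Omega$ be the $\KK$-span of the differentials of the coordinates of $y$. Its dimension is $\dim(y)$. For $\eta\in\KK^n$, define the $\KK$-linear map
\[
\Phi_\eta:\KK^n\to\Omega,\qquad v\mapsto v\cdot d\eta=\sum v_j\,d\eta_j.
\]
Its kernel has dimension $n-\dim(\eta)$.

\begin{Lem}\label{phi}
\begin{enumerate}[label={$(\arabic*)$}]
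\item If $\eta\perp\ft(y)$, then $\Phi_\eta$ maps $\ft(y)$ into $\Omega(y)$. In bases defined over $\CC(y)$, the entries of this map are linear forms in $\eta\in\ft(y)^\perp$ with coefficients in $\CC(y)$.
\item If $y_1,\ldots,y_s$ are critical, then $\dim(y_1,\ldots,y_s)=\dim\sum\ft(y_i)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $v\in\ft(y)$ have entries in $\CC(y)$. Differentiating $v\cdot\eta=0$ gives $\Phi_\eta(v)=-\eta\cdot dv$, which proves (1). The map $\Phi_\omega$ is injective. So it sends $\ft(y_i)$ onto $\Omega(y_i)$, and $\sum\ft(y_i)$ isomorphically onto $\Omega(y_1,\ldots,y_s)$. This proves (2).
\end{proof}

Up to sign, the linear system of maps in (1) is the second fundamental form of the locus of $y$, in logarithmic coordinates. We now show that it can drop rank by two along a hypersurface only because of a subtorus.

\begin{Lem}\label{key}
Let $y_1,\ldots,y_s$ be critical, $k=\CC\langle y_1,\ldots,y_s\rangle$ and $N=(\sum\ft(y_i))^\perp$. Let $\eta$ be a generic point over $k$ of an irreducible hypersurface in $N$ defined over $k$. If $\dim\ker\Phi_\eta\geq2$, then $H=H_\eta$ satisfies
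\[
\ker\Phi_\eta=\fh\qquad\text{and}\qquad\dim\sum\big(\ft(y_i)\cap\fh\big)=\dim H-1.
\]
\end{Lem}
\begin{proof}
Put $c=\dim\ker\Phi_\eta$ and $k'=\CC\langle\eta\rangle$. By Lemma \ref{phi}(2), $\dim(y,\eta)=\dim(y)+\dim N-1=n-1$. Since $\dim(\eta)=n-c$, we get $\dim_{k'}(y)=c-1>0$. By Lemma \ref{rigid}, $\ft_{k'}(y_i)\subset\ft(y_i)\cap\fh$ for all $i$. In particular $H$ is non-trivial.

The space $S=\sum(\ft(y_i)\cap\fh)$ lies in $\fh\cap\omega^\perp$, which is irrational of dimension $\dim H-1$. Also $\fh\subset\ker\Phi_\eta$, because $\fh$ is spanned by constant vectors orthogonal to $\eta$. Using Lemma \ref{bound} over $k'$, we find
\[
c-1=\dim_{k'}(y)\leq\dim S\leq\dim H-1\leq c-1.
\]
So equality holds throughout.
\end{proof}

\subsection{General position}

When all $X_i$ are the same curve, the following is the classical general position theorem for a hyperplane section of its Gauss image.

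\begin{Prop}\label{genpos}
Suppose $X_1\star\cdots\star X_r$ has finite stabilizer, and let $y_i\in\Crit(X_i)$. If $\ft(y_i)\cap\ft(y_j)=0$ for all $i\neq j$, then $(y_1,\ldots,y_r)$ is generic in $\prod X_i$.
\end{Prop}
\begin{proof}
Keep $k$ and $N$ as in Lemma \ref{key}. Consider the kernels of the two summation maps:
\[
R=\ker\Big(\bigoplus\ft(y_i)\to\KK^n\Big),\qquad R'=\ker\Big(\bigoplus\Omega(y_i)\to\Omega\Big).
\]
Both are defined over $k$. By Lemma \ref{phi}(2), both have dimension $\rho=\sum\dim X_i-\dim(y)$. Assume $\rho>0$.

For $\eta\in N$, applying $\Phi_\eta$ to each component gives a map $R\to R'$. By Lemma \ref{phi}(1), its determinant is a form of degree $\rho$ on $N$ with coefficients in $k$, and it is non-zero at $\omega$. Let $\eta$ be a generic zero over $k$ of an irreducible factor. Then there are $v_i\in\ft(y_i)\cap\ker\Phi_\eta$, not all zero, with $\sum v_i=0$. At least two of the $v_i$ are non-zero, and by hypothesis they are not proportional. So Lemma \ref{key} applies, and all $v_i$ lie in $\fh$. The sum of the spaces $\ft(y_i)\cap\fh$ is therefore not direct, and
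\[
\sum f_{X_i}(H)>\dim\sum\big(\ft(y_i)\cap\fh\big)=\dim H-1.
\]
This contradicts \eqref{ineq}.
\end{proof}

\section{Reduction to two factors}

We first describe the obstruction to identifiability for two varieties. We then show that it is the only obstruction for any number of them.

\subsection{Overlaps}

\begin{Def}
An \emph{overlap} of $X$ and $Y$ is an irreducible closed subset $\Gamma\subset X\times Y$ of some codimension $e\geq1$ such that:
\begin{itemize}
\item $\Gamma$ dominates both $X$ and $Y$;
\item the non-empty fibers of $\Gamma\to\TT$, $(x,y)\mapsto x/y$, have dimension at least $e$.
\end{itemize}
The overlap is \emph{trivial} if $X=Y$ and $\Gamma$ is the diagonal.
\end{Def}

The fiber over $w$ lies in $X\cap(w\star Y)$. Thus an overlap is a large family of subvarieties of $X$ having translates in $Y$.

\begin{Lem}\label{getoverlap}
Let $Z=X_1\star\cdots\star X_r$ have finite stabilizer, and let $x$ and $y$ be decompositions of $z\in\Crit(Z)$. If $\ft(x_i)\cap\ft(y_j)\neq0$, then the locus of $(x_i,y_j)$ is an overlap of $X_i$ and $X_j$.
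\end{Lem}
\begin{proof}
Let $E=\ft(x_i)\cap\ft(y_j)$ and $e=\dim E$. By Proposition \ref{finite}, $x_i\in\Crit(X_i)$ and $y_j\in\Crit(X_j)$. So the locus dominates both factors, and it has codimension $e$ by Lemma \ref{phi}(2). Given $v\in E$, choose $D$ with $D\log z=v$. By \eqref{projector}, $D\log x_i=v=D\log y_j$. Hence $D$ vanishes on $k=\CC\langle x_i/y_j\rangle$. This shows $E\subset\ft_k(x_i)$, so $\dim_k(x_i,y_j)\geq e$.
\end{proof}

\begin{Lem}\label{useoverlap}
If $X\star Y$ is identifiable and has finite stabilizer, then every overlap of $X$ and $Y$ is trivial.
\end{Lem}
\begin{proof}
Let $(x,y)$ be generic in an overlap $\Gamma$ of codimension $e$. Put $d=\dim X+\dim Y$, $w=x/y$ and $k=\CC\langle w\rangle$. We claim that
\begin{equation}\label{triple}
\dim(w)=d-2e\qquad\text{and}\qquad\ft(x)\cap\ft(y)\cap\ft(w)=0.
\end{equation}
The space $E=\ft_k(x)=\ft_k(y)$ lies in $\ft(x)\cap\ft(y)$ and has dimension at least $e$. So $S=\ft(x)+\ft(y)$ has dimension at most $d-e$. Let $H$ be the largest subtorus with $\fh\subset S$. By Lemma \ref{bound} in $\TT/H$, the image of $(x,y)$ in $(\TT/H)^2$ has dimension at most $\dim S-\dim H$. Hence
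\[
d-e=\dim(x,y)\leq\dim S-\dim H+f_X(H)+f_Y(H).
\]
By \eqref{ineq}, $H$ is trivial and $\dim S=d-e$. So $E=\ft(x)\cap\ft(y)$ has dimension $e$, and $\dim(w)=d-2e$. The space $\ft(w)+E\subset S$ is irrational. Lemma \ref{bound}, applied to it and to the sequence $w,x$, gives
\[
\dim\ft(w)+\dim E=\dim(w,x)\leq\dim(\ft(w)+E).
\]
This proves \eqref{triple}.

Let $W$ be the locus of $w$, and let $\gamma$ be a general complex point of $\Gamma$. The map $\Gamma\to W$ is a submersion at $\gamma$. So a small neighbourhood $U$ of $(\gamma,\gamma)$ in $\Gamma\times_W\Gamma$ is a manifold of dimension $2(d-e)-(d-2e)=d$. Consider
\[
\psi:U\to X\times Y,\qquad\big((p_1,q_1),(p_2,q_2)\big)\mapsto(p_1,q_2).
\]
A vector in the kernel of $d\psi$ at $(\gamma,\gamma)$, translated to the identity, has the form $((0,v),(u,0))$. Its two components have the same image $-v=u$ in the tangent space of $W$. By \eqref{triple} and the generality of $\gamma$, $u=v=0$. Shrinking $U$, we can thus assume that $\psi$ is an open embedding.

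On $U$ we have $p_1\star q_2=p_2\star q_1$, and at a general point of $U$ this is a general point of $X\star Y$. By identifiability, either $(p_1,q_1)=(p_2,q_2)$, or else $X=Y$ and $p_1=q_1$. The first condition cuts out a subset of dimension $d-e<d$. So the second holds on $U$, and $\Gamma$ is the diagonal.
\end{proof}

\subsection{The criterion}

The idea of treating the points in a fiber of the Gauss map as the weights of a representation is due to Kr\"amer \cite{K}. We use no representation theory, but the choice made in the next proof imitates that of a highest weight.

\begin{Thm}\label{pairs}
Let $X_1,\ldots,X_r$ be varieties of positive dimension with trivial stabilizers, and suppose $Z=X_1\star\cdots\star X_r$ has finite stabilizer. The following are equivalent:
\begin{enumerate}[label={$(\arabic*)$}]
\item $X_1\star\cdots\star X_r$ is identifiable.
\item $X_i\star X_j$ is identifiable for all $i\neq j$.
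\item Every overlap of $X_i$ and $X_j$ is trivial, for all $i\neq j$.
\end{enumerate}
\end{Thm}
\begin{proof}
Assume (1), and let $x\in\prod X_i$ be generic. Replacing $(x_i,x_j)$ by any decomposition of $x_i\star x_j$ must give a permutation of $x$ among equal factors. The entries of $x$ are distinct, so the permutation fixes all other indices. This gives (2). Lemma \ref{useoverlap} shows that (2) implies (3).

Now assume (3). The group $\TT(\KK)/\TT(\CC)$ is torsion-free. So the subgroup generated by the finite sets $\Crit(X_i)$ has an injective homomorphism $\varphi$ to $\RR$. Let $\mathcal F$ be the set of tuples in $\prod\Crit(X_i)$ that are generic in $\prod X_i$. By Terracini's Lemma and Proposition \ref{finite}, these are exactly the decompositions of the points of $\Crit(Z)$. By Lemma \ref{critfinite}, $\mathcal F$ is finite and non-empty.

Choose $x\in\mathcal F$ whose \emph{weight} $\sum\varphi(x_i)$ is maximal, and let $z$ be its product. Let $y$ be any decomposition of $z$. Then $y\in\mathcal F$ has the same weight as $x$. Permute $y$ among equal factors so that $x_i=y_i$ for as many $i$ as possible. Since $z$ is generic in $Z$, it suffices to prove $x=y$.

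First, we show that
\begin{equation}\label{transversal}
\ft(x_i)\cap\ft(y_j)=0\quad\text{for }i\neq j.
\end{equation}
Otherwise, Lemma \ref{getoverlap} and (3) give $X_i=X_j$ and $x_i=y_j$. Each of the tuples $x,y$ has distinct entries, so $x_i\neq y_i$ and $x_j\neq y_j$. Exchanging $y_i$ and $y_j$ then increases the number of agreements, a contradiction.

Now fix $i$, and exchange the $i$-th entries of $x$ and $y$. By \eqref{transversal}, both new tuples satisfy the hypothesis of Proposition \ref{genpos}, so both belong to $\mathcal F$. Their weights differ from the maximum by $\varphi(y_i)-\varphi(x_i)$ and by $\varphi(x_i)-\varphi(y_i)$. Hence $\varphi(x_i)=\varphi(y_i)$, that is, $x_i=t\star y_i$ for some $t\in\TT(\CC)$. Both points are generic in $X_i$, so $t\in\Stab(X_i)$, and $x_i=y_i$.
\end{proof}

\begin{Ex}
An overlap of two curves is the graph of a translation. So a product of curves with trivial stabilizer is always identifiable, once curves that are translates of each other are taken to be equal. This extends the identifiability of powers of a line, \cite[Corollary 4.4]{BCK}.
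\end{Ex}

\section{Powers of a variety}

To apply Theorem \ref{pairs}, we need to control products of two primes. We show that such a product $Z$ can fail to be identifiable only if it is a divisor in $Z\star H$ for some subtorus $H$. Inside a power with $r\geq3$, condition \eqref{ineq} leaves no room for this.

\subsection{Products of two primes}

\begin{Prop}\label{twoprimes}
Let $X$ and $Y$ be primes with trivial stabilizers, either equal or not translates of each other. Suppose $X\star Y$ has finite stabilizer and is not identifiable. Then there is a subtorus $H$ with
\[
f_X(H)>0,\qquad f_Y(H)>0,\qquad f_X(H)+f_Y(H)=\dim H-1.
\]
\end{Prop}
\begin{proof}
We assume there is no such $H$, and prove identifiability. Let $(x,y)$ and $(x',y')$ be decompositions of $z\in\Crit(X\star Y)$. We have
\[
\ft(z)=\ft(x)\oplus\ft(y)=\ft(x')\oplus\ft(y'),\qquad\Omega(z)=\Omega(x)\oplus\Omega(y)=\Omega(x')\oplus\Omega(y').
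\]
Let $\pi$ and $\pi'$ be the projectors onto $\ft(x)$ and $\ft(x')$.

\smallskip
\noindent{\bf Step 1: $\pi$ and $\pi'$ commute.}
For $\eta\in N=\ft(z)^\perp$, let $F_x(\eta)$ be the determinant of $\Phi_\eta:\ft(x)\to\Omega(x)$, and define $F_y$ similarly. These are forms of positive degree over $\CC\langle x,y\rangle$, non-zero at $\omega$. Suppose they have a common irreducible factor, with generic zero $\eta$. Then $\ker\Phi_\eta$ meets both $\ft(x)$ and $\ft(y)$ non-trivially, and Lemma \ref{key} gives a subtorus of the excluded kind.

So the common zeros of $F_x$ and $F_y$ have codimension $2$ in $N$. Choose $\eta_0,\eta_1\in N$ such that $F_x(\eta_0)F_y(\eta_0)\neq0$ and the line $\{\eta_1-\lambda\eta_0\}$ contains no common zero. By Lemma \ref{phi}(1), the endomorphism $\Theta=\Phi_{\eta_0}^{-1}\Phi_{\eta_1}$ of $\ft(z)$ preserves each of $\ft(x),\ft(y),\ft(x'),\ft(y')$. It has no eigenvalue in common on $\ft(x)$ and $\ft(y)$. Hence $\pi$ is a polynomial in $\Theta$, and it commutes with $\pi'$.

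\smallskip
\noindent{\bf Step 2: $\ft(x)$ lies in $\ft(x')$ or in $\ft(y')$.}
Let $k=\CC\langle y\rangle$, and let $A$ and $B$ be the loci of $x'$ and $y'$ over $k$. As $D$ runs over the $k$-derivations, $D\log z$ runs over $\ft(x)$. So \eqref{projector} gives
\[
\dim A=\dim\pi'\ft(x),\qquad\dim B=\dim(1-\pi')\ft(x).
\]
By Step 1, $\pi'$ preserves $\ft(x)$, so these dimensions add up to $\dim X$. The point $x=(x'\star y')/y$ is generic in $X$ over $k$. Hence $X\subset y^{-1}\star A\star B$, and equality holds by dimension. Spreading out over a complex variety and taking a general fiber, we obtain a factorization of $X$ over $\CC$ with the same dimensions. As $X$ is prime, $\dim A=0$ or $\dim B=0$.

\smallskip
\noindent{\bf Step 3: conclusion.}
Step 2 applies to $\ft(y)$ as well. If $\ft(x)\subset\ft(x')$ or $\ft(y)\subset\ft(y')$, the inclusion is an equality. Commuting projectors with the same image, or the same kernel, coincide, so $\pi=\pi'$. By \eqref{projector}, $x/x'$ is then a complex point. It stabilizes $X$, so $(x,y)=(x',y')$.

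Otherwise $\ft(x)\subset\ft(y')$ and $\ft(y)\subset\ft(x')$, so $\pi=1-\pi'$. Now $x/y'$ is a complex point, which translates $Y$ to $X$. Thus $X=Y$ and $(x,y)=(y',x')$.
\end{proof}

\subsection{Decompositions of powers}

Recall from Remark \ref{quotient} that, for any $X$ and $r$, the hypotheses on stabilizers below hold after dividing by $\Stab(X^{\star r})$.

\begin{Thm}\label{powers}
Let $X$ be a variety of positive dimension and let $r\geq3$. Suppose $\Stab(X)$ is trivial and $\Stab(X^{\star r})$ is finite.
\begin{enumerate}[label={$(\arabic*)$}]
\item If $X$ is prime, then $X^{\star r}$ is identifiable.
\item In general, write $X=t\star P_1^{\star a_1}\star\cdots\star P_s^{\star a_s}$, where $t\in\TT$ and the $P_i$ are primes, no two of them translates. Then the product of $ra_1$ copies of $P_1$, \ldots, $ra_s$ copies of $P_s$ is identifiable, and $X^r\to X^{\star r}$ has degree
\begin{equation}\label{delta}
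\delta=\prod_{i=1}^s\frac{(ra_i)!}{(a_i!)^r}.
\end{equation}
\end{enumerate}
The same holds for $r=2$, unless some subtorus $H$ has $2f_X(H)=\dim H-1>0$.
\end{Thm}
\begin{proof}
Part (1) is a special case of (2). Let $r\geq2$. Each $P_i$ has trivial stabilizer, and $f_{P_i}(H)\leq f_X(H)$ for all $H$, by Terracini's Lemma. Suppose some $P_i\star P_j$, with $i=j$ allowed, is not identifiable. Let $H$ be given by Proposition \ref{twoprimes}. Then $f_X(H)>0$, and \eqref{ineq} yields
\[
\dim H-1=f_{P_i}(H)+f_{P_j}(H)\leq2f_X(H)\leq rf_X(H)\leq\dim H-1.
\]
This forces $r=2$ and $2f_X(H)=\dim H-1$. Outside that case, Theorem \ref{pairs} shows that $P_1^{\star ra_1}\star\cdots\star P_s^{\star ra_s}$ and $P_1^{\star a_1}\star\cdots\star P_s^{\star a_s}$ are identifiable as products of primes. So in
\[
\prod P_i^{\,ra_i}\longrightarrow X^r\longrightarrow X^{\star r},
\]
the first map has degree $\prod(a_i!)^r$ and the composite has degree $\prod(ra_i)!$.
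\end{proof}

\begin{Rmk}
The proofs of Theorems \ref{pairs} and \ref{powers} apply unchanged when $\TT$ is a complex semiabelian variety, for instance an abelian variety. One reads ``connected closed subgroup'' for ``subtorus'', and takes $D\log x$ to be the tangent vector $Dx$ translated to the identity. The one special property needed is in Lemma \ref{rigid}: a connected closed subgroup over an extension field is defined over $\CC$. This holds because such a subgroup is the closure of its torsion points.
\end{Rmk}

\subsection{An exceptional square}

The following linear space is prime, and its square is not identifiable. It comes from a self-associated set of points, and the number $20$ below is Varchenko's count of critical points \cite{V}.

\begin{Ex}\label{octad}
Three general quadrics in $\PP^3$ meet in eight points $p_0,\ldots,p_7$, no four of them coplanar. Fix vectors representing them. Let $\widehat L\subset\CC^8$ consist of the vectors $(\ell(p_0),\ldots,\ell(p_7))$, for $\ell$ a linear form, and let $L\subset\PP^7$ be the corresponding $3$-plane. Points of $L$ have at most three zero coordinates. By Lemma \ref{proper}, $L^{\star2}$ has dimension $6$ and $\delta\cdot\deg L^{\star2}=20$. The eight points impose at most $10-3=7$ conditions on quadrics, so $L^{\star2}$ is a hyperplane. It contains no coordinate point, so its stabilizer is trivial. A general point of $L^{\star2}$ therefore has ten unordered decompositions.

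Suppose $L$ is not prime. By Proposition \ref{finite}, $L=A\star B$ for a curve $A$ and a surface $B$. We can assume that $A$ contains the identity. Let $a\in\CC^8$ represent another point of $A$, acting by coordinatewise multiplication. The space $\widehat L\cap a^{-1}\widehat L$ contains the span of $B$, so it has codimension at most one in $\widehat L$. Hence some $b\neq0$ has $b,ab,a^2b,a^3b\in\widehat L$.

For $b_0\in B$ and $\lambda\in\CC$, the vector $(a-\lambda)b_0$ is a non-zero element of $\widehat L$. So $a$ takes each value at most three times. Since non-zero vectors of $\widehat L$ have at least five non-zero entries, $a$ has no eigenvector in $\widehat L$. It follows that $b,ab,a^2b,a^3b$ are independent, and so $p_i=[1:a_i:a_i^2:a_i^3]$ in suitable coordinates. The eight points then lie on a twisted cubic. By B\'ezout's theorem it is contained in all three quadrics, a contradiction.
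\end{Ex}

\section{Degree formulas}

\subsection{Powers}

We take Minkowski sums of weighted fans as in \cite[Remark 5.3]{BCK}.

\begin{Cor}\label{degpower}
Let $X$ and $r\geq3$ be as in Theorem \ref{powers}. Then, as weighted fans,
\[
\trop(X^{\star r})=\prod_{i=1}^s\frac{(a_i!)^r}{(ra_i)!}\cdot\big(\underbrace{\trop(X)+\cdots+\trop(X)}_{r}\big).
\]
If $X$ has dimension $m$ and degree $d$, and $X\cap\Delta_{n-m-1}=\emptyset$, then the hypothesis on $\Stab(X^{\star r})$ just says $rm<n$, and
\[
\deg X^{\star r}=\frac{(rm)!}{(m!)^r}\,d^{\,r}\prod_{i=1}^s\frac{(a_i!)^r}{(ra_i)!}.
\]
\end{Cor}
\begin{proof}
When $\mu$ is generically finite, the tropicalization of the product is $1/\delta$ times the Minkowski sum (\cite{ST}, \cite[Remark 5.3]{BCK}). Substitute \eqref{delta} here and in Lemma \ref{proper}.
\end{proof}

For arbitrary $X$, put $G=\Stab(X^{\star r})$. Either $X^{\star r}$ is a coset of $G$, or the corollary applies to $X/G$ and $\trop(X^{\star r})$ is the pull-back of the resulting fan. The degree is then its stable intersection number with a standard tropical linear space, as in \cite[\S 6.3]{BCK}.

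\subsection{General translates}

In general coordinates, overlaps can be excluded directly. We then need neither primality nor a third factor.

\begin{Thm}\label{degformula}
Let $X_1,\ldots,X_s\subset\PP^n$ be irreducible projective varieties of dimensions $m_i\geq1$ and degrees $d_i$. Let $r_i\geq1$ satisfy $m=\sum r_im_i<n$, and put $Y_i=g_iX_i$ for general $g_1,\ldots,g_s\in\mathrm{GL}_{n+1}$. Then $Y_1^{\star r_1}\star\cdots\star Y_s^{\star r_s}$ is identifiable, of dimension $m$ and degree
\[
m!\,\prod_{i=1}^s\frac{d_i^{\,r_i}}{r_i!\,(m_i!)^{r_i}}.
\]
\end{Thm}
\begin{proof}
Lemma \ref{proper} applies, so it is enough to prove identifiability. We use Theorem \ref{pairs}.

Project $Y_i$ to any set of $m_i+2$ coordinates. The image is a hypersurface. Since $g_i$ can be composed with a general linear change of these coordinates, its equation contains every monomial of its degree. An element of $\Stab(Y_i)$ rescales this equation, so its entries in these coordinates are equal. Thus $\Stab(Y_i)$ is trivial.

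Now take two factors $Y_i,Y_j$ of the product, where $i=j$ is possible if $r_i\geq2$, and put $d=m_i+m_j<n$. At a general point of an overlap of codimension $e$, the two translated tangent spaces meet in dimension at least $e$. We show that the pairs of smooth points with this property, distinct if $i=j$, have codimension greater than $e$.

Fix vectors $p,q$ representing smooth points of $X_i,X_j$, not proportional if $i=j$. Let $A,B\subset\CC^{n+1}$ be the affine tangent spaces there. Let $\alpha_l,\beta_l$ be the $l$-th rows of $g_i,g_j$, so that $\alpha_l=\beta_l$ if $i=j$. We need only consider rows with $\alpha_l(p)\beta_l(q)\neq0$. Define linear forms on $A\oplus B$ by
\[
\theta_l(u,v)=\frac{\alpha_l(u)}{\alpha_l(p)}-\frac{\beta_l(v)}{\beta_l(q)},\qquad l=0,\ldots,n.
\]
The translated tangent spaces at $g_ip$ and $g_jq$ meet in dimension at least $e$ exactly when the $\theta_l$ have rank at most $d+1-e$.

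Suppose $\theta_l(u,v)=0$ for all choices of the $l$-th rows. Then $u\otimes q=p\otimes v$ if $i\neq j$, and $uq=pv$ in $\mathrm{Sym}^2\CC^{n+1}$ if $i=j$. In both cases $(u,v)$ is a multiple of $(p,q)$. So the possible forms $\theta_l$ span a space of dimension $d+1$. Once $d+1-e$ of the forms are given, requiring another to lie in their span is thus a non-trivial closed condition on its rows. The rank condition therefore has codimension at least
\[
(n+1)-(d+1-e)>e
\]
in the space of matrices. This holds for every $(p,q)$. By the theorem on fiber dimension, for general matrices the pairs $(p,q)$ satisfying the rank condition have codimension greater than $e$. Hence all overlaps are trivial.
\end{proof}

\begin{Rmk}
For linear spaces, this is the formula of \cite[Theorem 6.8]{BCK}, proved there for $n\geq\prod\binom{m_i+r_i}{r_i}-1$. For $r_1=\cdots=r_s=1$, it is the formula of \cite{CCFL}, proved there under lower bounds on $n$ in terms of the linear spans of the factors. The range $m<n$ cannot be enlarged, since for $m=n$ the product is $\PP^n$.
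\end{Rmk}

\end{document}
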